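\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}
\newtheorem*{ex*}{Example}

\DeclareMathOperator{\Cr}{cr}
\DeclareMathOperator{\exc}{ex}

\title[Complete Bipartite Graphs in Books and Planes]
{Crossings of Complete Bipartite Graphs\\ in Books and Planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Klerk, Pasechnik and Salazar asked whether, for large $k$, a complete
bipartite graph can be drawn in a book of $2k$ pages with asymptotically as
few crossings as in $k$ planes. We show that it cannot. The proof improves
both the upper bound for planes and the asymptotic lower bound for books.
\end{abstract}

\maketitle

A \emph{book drawing} of a graph places the vertices on a circle, draws the
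edges as chords, and assigns every chord to one of $k$ \emph{pages}. A
crossing counts only if both chords are on the same page. The least number of
crossings is the $k$-page crossing number $\nu_k(G)$. In a \emph{$k$-planar
drawing} the edges are divided among $k$ planes instead, and the vertices may
be placed differently in each plane. The corresponding minimum is denoted by
$\Cr_k(G)$. See \cite{BK79,Owe71,SSSV07} for the origins of these notions.

The inside and the outside of a circle make up a plane, so
$\Cr_k(G)\le\nu_{2k}(G)$. We compare the two sides for the complete bipartite
graph, by means of
$$
b_k=\lim_{m,n\to\infty}\frac{\nu_k(K_{m,n})}{\binom m2\binom n2},
\qquad\qquad
p_k=\lim_{m,n\to\infty}\frac{\Cr_k(K_{m,n})}{\binom m2\binom n2}.
$$
Deleting a random vertex of one class from an optimal drawing shows that both
ratios are nondecreasing in $m$ and $n$. They are at most $1$, so the limits
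exist and equal the suprema.

The recent proof of Zarankiewicz's conjecture \cite{Ope26} gives $p_1=1/4$,
and this value is attained on two pages. Thus a single plane has no advantage
over a book. For general $k$, the drawings of Shahrokhi, S\'ykora, Sz\'ekely
and Vr\v{t}o \cite{SSSV07} and those of de Klerk, Pasechnik and Salazar
\cite{DPS14} give the same upper bound $1/(4k^2)$ for $p_k$ and for $b_{2k}$.
The latter authors asked whether $p_k/b_{2k}\to1$ as $k\to\infty$
\cite[\S2.4]{DPS14}. The answer is negative.

\begin{thm}\label{main}
We have $\limsup_{k\to\infty}p_k/b_{2k}<1$. More precisely:
\begin{enumerate}
\item[(a)] For all positive integers $k,m,n$,
$$
\Cr_k(K_{m,n})\;\le\;\frac{8k-5}{12k(2k-1)^2}\binom m2\binom n2 .
$$
In particular, $p_k\le\left(\tfrac23+o(1)\right)/(2k)^2$.
\item[(b)] There is an absolute constant $c>0$ such that
$b_k\ge\left(\tfrac23+c\right)/k^2$ for all sufficiently large $k$.
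\end{enumerate}
\end{thm}

The coefficient in (a) equals $1/4$ for $k=1$, and is smaller than $1/(4k^2)$
for every $k\ge2$. For two planes it is $11/216$, which improves the bound
$p_2\le1/18=12/216$ of Czabarka, S\'ykora, Sz\'ekely and Vr\v{t}o
\cite{CSSV06}. In the other direction, Hungerl\"ander \cite{Hun26} proved
$p_k\ge4/(27k^2)$. The ratio between the upper and lower bounds for large $k$
therefore drops from $27/16$ to $9/8$.

For books, the strongest earlier lower bound is
$b_k\ge(\frac23-o(1))/k^2$. It follows from a recent crossing lemma for book
drawings of triangle-free graphs \cite{kP26}. Its constant coincides with the
one in (a), so the strict improvement in (b) is what separates the two kinds
of drawing.

\begin{rmk*}
We prove (b) by contradiction and do not compute $c$. The asymptotic values of
$k^2b_k$ and $k^2p_k$ remain open. In particular, we do not know whether the
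upper bound $b_k\le1/k^2$ of \cite{DPS14} is an equality for $k\ge3$.
\end{rmk*}

The reason for the gap is that all the pages of a book share one cyclic word,
which records the classes of the vertices around the circle. A count of hooks
shows that the constant $2/3$ can be approached only if the pages consist of
long, nearly regular ladders. We then show that no cyclic word supports enough
such ladders to cover the graph.

The sharp constant for drawings on two parallel lines was found by Lepsveridze
and Sol\'e-Pi \cite{LS26}. Our hook bound is a form of their inequality with
remainder terms. Examining a binary word at the scale where it oscillates is
an idea familiar from work on alternating paths \cite{MV20} and deletion codes
\cite{GHL23,Ham26}. The proofs below do not rely on results from these papers.

\subsection*{Plan}
We begin with the drawings in $k$ planes. We then prove the hook bound and
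extend it to ladders. After that we attach a scale to every cyclic word, and
give three estimates in terms of this scale. The last section shows that a
book drawing with too few crossings would violate one of them.

\medskip

\subsection*{Nested Circles}
Here we prove Theorem~\ref{main}(a). Throughout the paper, the two vertex
classes are called $S$ and $T$.

Split $S$ into $2k$ parts $S_i$, indexed by $i\in\mathbb Z_{2k}$, and split $T$
into $2k-1$ parts $T_1,\dots,T_{2k-1}$. Each vertex chooses its part uniformly
and independently. For $j=0,\dots,k-1$, the $j$th plane receives all the edges
between consecutive terms of the list
$$
S_{2j},\;T_1,\;S_{2j+1},\;T_2,\;\dots,\;T_{2k-1},\;S_{2j+2k-1}.
$$
The neighbours of $T_i$ in this list are $S_{2j+i-1}$ and $S_{2j+i}$. As $j$
varies they run once through all the parts of $S$. Hence every edge goes to
exactly one plane.

We draw on a sphere, formed by closing the cylinder
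$(\mathbb R/\mathbb Z)\times[1,4k-3]$ with two discs. The $4k-3$ inner terms of
the list are placed, in order, on the circles at integer heights. Each vertex
gets an independent uniform position on its circle.

Consider an annulus between consecutive circles, carrying $a$ and $b$
vertices. Draw each of its edges as a shortest path, with horizontal
displacement $\delta\in(-\frac12,\frac12]$. This is a random version of the
cylindrical drawing of Richter and Thomassen \cite{RT97}. Two displacements
differ by less than $1$, so two edges meet at most once, and adjacent edges do
not cross. For two edges with four distinct ends, the displacements
$\delta,\delta'$ and the two starting points are independent and uniform. Such
edges cross with probability $E|\delta-\delta'|=1/3$. There are
$2\binom a2\binom b2$ such pairs, so the annulus has
$\frac23\binom a2\binom b2$ crossings on average.

The first and last terms of the list go inside the two discs. Suppose that $a$
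vertices are to be joined to $b$ vertices on the boundary of a disc. Put them
on a chord that divides the $b$ vertices as evenly as possible, and use
straight edges. The number of crossings is
$$
\binom a2\left[\binom{\lfloor b/2\rfloor}2+\binom{\lceil b/2\rceil}2\right]
\;\le\;\frac12\binom a2\binom b2 .
$$

For each pair of parts, the expectation of $\binom{|S_i|}2\binom{|T_l|}2$ is
$\binom m2\binom n2$ divided by $(2k)^2(2k-1)^2$. Each of the $k$ spheres has
$4k-4$ annuli and two discs. The expected total number of crossings is thus at
most $\binom m2\binom n2$ times
$$
\frac{k\left[\frac23(4k-4)+1\right]}{(2k)^2(2k-1)^2}
\;=\;\frac{8k-5}{12k(2k-1)^2}.
$$
Some outcome does not exceed the expectation, which proves (a). \qed

\begin{ex*}
For $k=2$ the two lists are
$$
S_0\,T_1\,S_1\,T_2\,S_2\,T_3\,S_3
\qquad\text{and}\qquad
S_2\,T_1\,S_3\,T_2\,S_0\,T_3\,S_1 .
$$
Eight of the twelve pairs of parts are drawn in annuli and four in discs. The
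coefficient is $(8\cdot\frac23+4\cdot\frac12)/12^2=11/216$.
\end{ex*}

\medskip

\subsection*{The Hook Bound}
A \emph{two-layer graph} $G$ is a set of cells in a grid with $a\ge0$ columns
and $b\ge0$ rows. Its vertices are the columns and rows, including the empty
ones, and its edges are the cells. Two cells $(x,y)$ and $(x',y')$ \emph{cross}
if $(x-x')(y-y')<0$. From now on, $\Cr(\cdot)$ without a subscript denotes the
number of crossing pairs in the given drawing.

Fix an integer $w\ge2$, and let $\Delta$ be the set of pairs $(i,j)$ of
positive integers with $i+j\le w$. Put
$$
\theta=|\Delta|=\binom w2,\qquad\quad
\lambda=\sum_\Delta i=\sum_\Delta j=\binom{w+1}3,\qquad\quad
g(d)=\sum_\Delta(i-d)_+ ,
$$
where $z_+=\max(z,0)$. Thus $g(d)=\binom{w-d+1}3$ for $0\le d\le w$, and
$g(d)=0$ for larger $d$. In particular $g(0)=\lambda$. The \emph{excess} of a
drawn graph is
$$
\exc(G)\;=\;\Cr(G)-\theta\,|E(G)|+\lambda\,|V(G)| .
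$$

\begin{prop}\label{hook}
Every two-layer graph, with degrees $d(v)$, satisfies
$$
\exc(G)\;\ge\;\sum_v g(d(v))\;\ge\;0 .
$$
If it has at least $w$ columns, then also $\exc(G)\ge w^4/24$.
\end{prop}

\begin{figure}[tb]
\begin{tikzpicture}[scale=0.45]
\fill[black!25] (3,5) rectangle (4,6);
\foreach \x in {1,...,5}{\foreach \d in {0,...,3}{
\draw[line width=1pt] (\x,\x+\d) rectangle (\x+1,\x+\d+1);}}
\node at (3.5,5.5) {$e$};
\node at (3.5,6.5) {$\bullet$};
\node at (4.5,5.5) {$\circ$};
\node at (5.5,5.5) {$\circ$};
\end{tikzpicture}
\caption{A band of width $4$. The hook of $e$ has one cell above $e$ and two
cells to its right, and accounts for two crossings.}
\label{band}
\end{figure}

\begin{ex*}
Take the band $0\le y-x<w$ shown in Figure~\ref{band}. Once it is long enough,
extending it by one column adds $w$ edges, two vertices and $\binom w3$
crossings. Since $\binom w3=\theta w-2\lambda$, the excess does not change.
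The proposition says that excess is incurred by every vertex of low degree,
and by every separate piece with at least $w$ columns.
\end{ex*}

\begin{proof}
For a cell $e$ of $G$, let $u(e)$ be the number of cells of $G$ above it in its
column, and let $r(e)$ be the number to its right in its row. Each cell of the
first kind crosses each cell of the second kind, and such a pair determines
the corner $e$. Therefore
\begin{equation}\label{corners}
\Cr(G)\;\ge\;\sum_e u(e)\,r(e)\;\ge\;
\sum_{(i,j)\in\Delta}\#\{e:\ u(e)\ge i,\ r(e)\ge j\}.
\end{equation}

A column of degree $d$ contains exactly $i-(i-d)_+$ cells with $u(e)<i$. A row
of degree $d$ contains exactly $j-(j-d)_+$ cells with $r(e)<j$. So the term of
$(i,j)$ in \eqref{corners} is at least
$$
|E(G)|-ia-jb+\sum_{\text{columns }x}(i-d(x))_+
+\sum_{\text{rows }y}(j-d(y))_+ .
$$
Summing over $\Delta$ gives the first claim.

Now let $a\ge w$. Every cell in the last $j$ columns has $r(e)<j$. Hence at
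most $jb+i(a-j)$ cells have $r(e)<j$ or $u(e)<i$, and the term of $(i,j)$ is
at least $|E(G)|-ia-jb+ij$. It follows that
$\exc(G)\ge\sum_\Delta ij=\binom{w+2}4\ge w^4/24$.
\end{proof}

\medskip

\subsection*{Ladders}
We return to vertices of $S$ and $T$ on a circle. An \emph{arc} is a set of
consecutive vertices. It is \emph{mixed} if it contains at least $w$ vertices
of each class.

A \emph{ladder} $L$ consists of two disjoint arcs $X$ and $Y$, its
\emph{sides}, and some edges of the complete bipartite graph, each joining $X$
to $Y$. Its vertex set is all of $X\cup Y$. We order $X$ counterclockwise and
$Y$ clockwise, and either side may be chosen as $X$. Two chords $xy$ and $x'y'$
with $x<x'$ then cross exactly when $y>y'$.

A ladder is the union of two vertex-disjoint two-layer graphs. The graph $G'$
has columns $S\cap X$ and rows $T\cap Y$, and the graph $G''$ has columns
$T\cap X$ and rows $S\cap Y$. If $\Cr(G',G'')$ counts the crossings between
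them, then
\begin{equation}\label{split}
\exc(L)\;=\;\exc(G')+\exc(G'')+\Cr(G',G'').
\end{equation}

\begin{prop}\label{ladder}
Every ladder satisfies $\exc(L)\ge\sum_v g(d(v))$. If one of its sides contains
$R$ disjoint mixed arcs, then also $\exc(L)\ge\lfloor R/2\rfloor\,w^4/48$.
\end{prop}

\begin{proof}
The first claim follows from \eqref{split} and Proposition~\ref{hook}. For the
second, let the mixed arcs be $I_1<\dots<I_R$ in $X$. Call an even-numbered arc
\emph{cheap} if some edge of $G''$ with an end in it crosses at most $w^2/24$
edges of $G'$.

Suppose an even-numbered arc is not cheap. A vertex of $T$ in it, of degree
$d$, contributes $g(d)$ to the lower bound for $\exc(G'')$, and at least
$dw^2/24$ to $\Cr(G',G'')$. The first amount is at least $w^3/48$ if $d<w/2$,
and the second is at least $w^3/48$ if $d\ge w/2$. The arc contains at least
$w$ such vertices. So each of these arcs contributes at least $w^4/48$ to the
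last two terms of \eqref{split}.

Let $q$ be the number of cheap arcs. It remains to show that
$\exc(G')\ge qw^4/48$. Choose a witnessing edge $t_ly_l$ in each cheap arc,
where $t_1<\dots<t_q$. Delete the edges of $G'$ that cross any of these, at
most $qw^2/24$ in number. Put $z_l=\max(y_1,\dots,y_l)$, with the conventions
$t_0=z_0=-\infty$ and $t_{q+1}=z_{q+1}=+\infty$.

A surviving edge $xy$ of $G'$ with $t_l<x<t_{l+1}$ satisfies $z_l<y<z_{l+1}$.
Thus the surviving edges form $q+1$ two-layer graphs, whose vertex sets
partition that of $G'$. Each of the first $q$ has at least $w$ columns, since
its interval in $X$ contains an odd-numbered mixed arc. By
Proposition~\ref{hook},
$$
\exc(G')\;\ge\;q\,\frac{w^4}{24}-\theta\,q\,\frac{w^2}{24}
\;\ge\;q\,\frac{w^4}{48},
$$
as required.
\end{proof}

\medskip

\subsection*{Cyclic Words}
Let $|S|=|T|=n$, and label the vertices counterclockwise by $\mathbb Z_{2n}$.
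Their classes spell a cyclic word. Define
$$
f(j)=\tfrac1n\,\#\{s\in S:\ s+j\in T\}.
$$
Rotation by $j$ moves as many vertices from $T$ to $S$ as from $S$ to $T$. So
the word differs from its rotation in $2nf(j)$ positions, and $f(j)=f(-j)$. The
average of $f$ over all rotations is $1/2$. The \emph{scale} of the word is the
least positive integer $\ell$ with $f(\ell)\ge1/8$. It satisfies $\ell\le n$.

For $s\in S$ and $t\in T$, we count nearby letters of the other kind:
$$
\alpha(s)=|T\cap\{s+1,\dots,s+\ell\}|,\qquad
\beta(t)=|S\cap\{t-\ell,\dots,t-1\}|.
$$
We also use a \emph{height function} $h$ on $\mathbb Z_{2n}$, for which
$h(x)-h(x-1)$ equals $1$ if $x\in S$ and $-1$ if $x\in T$. Any two of its
values differ by at most $n$.

\begin{prop}\label{word}
A cyclic word of scale $\ell$ contains $R$ disjoint mixed arcs, for some
$R\ge0$ with
\begin{equation}\label{w1}
(R+1)(2w+\ell)\;\ge\;n/4 .
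\end{equation}
If $\ell\ge7$, then moreover
\begin{align}
\frac1{n^2}\sum_{s\in S,\,t\in T}|\alpha(s)-\beta(t)|&\;\ge\;\frac\ell{32},
\label{w2}\\
\frac1{n^2}\sum_{s\in S,\,t\in T}|h(s)-h(t)|&\;\ge\;\frac\ell8 .
\label{w3}
\end{align}
\end{prop}

\begin{proof}
Cut the circle anywhere, and repeatedly remove the shortest mixed prefix. This
gives $R$ mixed arcs and a remainder that is not mixed. In each of these $R+1$
pieces some letter occurs at most $w$ times. By changing at most $(R+1)w$
letters we get a cyclic word with at most $R+1$ runs, which differs from its
rotation by $\ell$ in at most $(R+1)\ell$ positions. Hence
$n/4\le2nf(\ell)\le(R+1)(2w+\ell)$, which is \eqref{w1}.

Now let $\ell\ge7$. The functions $\alpha$ and $\beta$ have the same mean,
$$
\mu\;=\;f(1)+\dots+f(\ell)\;\le\;(\ell-1)/8+1\;\le\;\ell/4 .
$$
Let $D$ be the left hand side of \eqref{w2}. By convexity, each of
$\sum_s|\alpha(s)-\mu|$ and $\sum_t|\beta(t)-\mu|$ is at most $nD$. There are at
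least $n/8$ pairs $(s,t)\in S\times T$ with $t=s+\ell$, and they are disjoint.
Each has $\alpha(s)+\beta(t)=\ell+1$, because every vertex from $s$ to $t$ is
counted exactly once. Therefore
$$
2nD\;\ge\;\frac n8\,(\ell+1-2\mu)\;\ge\;\frac{n\ell}{16}.
$$

Finally, let $D'$ be the left hand side of \eqref{w3}, and shift $h$ so that
its mean on $T$ is zero. Convexity gives $\sum_s|h(s)|\le nD'$. Averaging
$|h(t)|\le|h(t)-h(s)|+|h(s)|$ over $s$ then gives $\sum_t|h(t)|\le2nD'$. Since
$h(s+\ell)-h(s)=\ell-2\alpha(s)$,
$$
\frac{n\ell}2\;\le\;n(\ell-2\mu)\;=\;\sum_{s\in S}\big(h(s+\ell)-h(s)\big)
\;\le\;3nD'+nD',
$$
which is \eqref{w3}.
\end{proof}

\medskip

\subsection*{Proof of Theorem~\ref{main}}
Part (a) was proved above. Together with (b), it gives
$\limsup p_k/b_{2k}\le2/(2+3c)<1$. It remains to prove (b).

Suppose that (b) fails. Then $b_k\le(\frac23+o(1))/k^2$ along some sequence
$k\to\infty$, to which all asymptotic notation refers. Set
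$$
w=k,\qquad n=kw=k^2 .
$$
Take an optimal $k$-page drawing of $K_{n,n}$. The average degree of a vertex
on a page is $w$, and the number of crossings is at most
\begin{equation}\label{few}
b_k\binom n2^2\;\le\;\left(\tfrac16+o(1)\right)n^2w^2 .
\end{equation}

Let $\ell$ be the scale of the word of this drawing. After passing to a
subsequence, either $\ell=o(n)$, or $\ell/n$ is bounded away from zero. Choose
integers $M\to\infty$ so slowly that $M^2=o(k)$, and, in the first case, also
$M^2\ell=o(n)$.

\medskip

\emph{Step 1. The pages are nearly regular unions of ladders.}
Divide the circle into $M$ arcs of nearly equal size, called \emph{sectors}.
We delete edges in three rounds.

First delete the $O(n^2/M)$ edges with both ends in one sector. Next, as long
as some edge crosses more than $w^2$ remaining edges of its page, delete such
an edge. Let $F$ be the number of edges deleted in this second round.

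For the third round, fix a page and two sectors $A,B$, and consider the
remaining edges of that page between them. Let $X_{AB}$ be the set of vertices
$x\in A$ such that more than $w^2$ of these edges end in $A$ strictly before
$x$, and more than $w^2$ end in $A$ strictly after $x$. This set is an arc,
possibly empty. Define $X_{BA}\subseteq B$ in the same way. Of the edges between
$A$ and $B$, keep only those joining $X_{AB}$ to $X_{BA}$. If both arcs are
nonempty, we regard them as the sides of a ladder.

At each end of $A$ or $B$, this removes at most $w^2+n$ edges. Over all pages
and pairs of sectors, the third round removes $O(kM^2(w^2+n))=o(n^2)$ edges.

On each page, all the sides of all the ladders are disjoint. Indeed, suppose
that $x\in X_{AB}\cap X_{AB'}$, where $A,B,B'$ are distinct and in
counterclockwise order. An edge to $B$ that starts before $x$ crosses every
edge to $B'$ that starts after $x$. It thus had more than $w^2$ crossings at
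the end of the second round, which is impossible.

Call a vertex \emph{idle} on a page if it belongs to no ladder of that page.
Let $U$ be the number of idle vertices, summed over the pages. The ladders have
$n^2-F-o(n^2)$ edges and $2nk-U$ vertices in total. So the original number of
crossings is at least
\begin{align*}
Fw^2+\sum_L\Cr(L)
&=Fw^2+\theta\big(n^2-F-o(n^2)\big)-\lambda(2nk-U)+\sum_L\exc(L)\\
&\ge\left(\tfrac16-o(1)\right)n^2w^2+\tfrac12Fw^2+\lambda U+\sum_L\exc(L).
\end{align*}
The last three terms are nonnegative. Comparison with \eqref{few} shows that
$F=o(n^2)$, so that only $o(n^2)$ edges were deleted altogether, and that
\begin{equation}\label{small}
\lambda U+\sum_L\exc(L)\;=\;o(n^2w^2).
\end{equation}

Let $d_p(v)$ be the degree of $v$ on page $p$ after the deletions. An idle
vertex has $g(d_p(v))=\lambda$. By Proposition~\ref{ladder} and \eqref{small},
the average of $g(d_p(v))$ over the $2nk$ pairs $(p,v)$ is $o(w^3)$. Since
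$g(d)\ge(w-d-1)_+^3/6$, convexity shows that the average of $(w-d_p(v))_+$ is
$o(w)$. Also $\sum_pd_p(v)\le kw$ for every $v$, so the total surplus of the
degrees over $w$ is at most their total deficit. We obtain
\begin{equation}\label{regular}
\sum_{p,v}|d_p(v)-w|\;=\;o(nkw)\;=\;o(n^2).
\end{equation}

\medskip

\emph{Step 2. The scale is much larger than $w$.}
Take the $R$ disjoint mixed arcs of Proposition~\ref{word}, and fix a page. It
has at most $M^2/2$ ladders. At most $2M^2$ of the mixed arcs meet a side
without being contained in it.

A ladder whose sides contain $R'$ and $R''$ of the mixed arcs has excess at
least $(R'+R''-2)w^4/192$, by Proposition~\ref{ladder}. A mixed arc that meets
no side has at least $2w$ idle vertices, and $2w\lambda\ge w^4/192$. Hence every
page contributes at least $(R-3M^2)w^4/192$ to the left hand side of
\eqref{small}.

The right hand side is $o(k^2w^4)$, and $M^2=o(k)$. It follows that $R=o(k)$.
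Since $n=kw$, inequality \eqref{w1} now gives
\begin{equation}\label{large}
\ell/w\;\to\;\infty .
\end{equation}
In particular, \eqref{w2} and \eqref{w3} apply for large $k$.

\medskip

\emph{Step 3. The case $\ell=o(n)$.}
Call a remaining edge \emph{typical} if each of its ends has degree at most
$2w$ on its page, and lies at distance more than $\ell$ from both ends of its
side. By \eqref{regular}, the first condition fails for $o(n^2)$ edges. The
second excludes $O(M^2\ell)=o(n)$ vertices per page, and by \eqref{regular}
these carry $o(n^2)$ edges in total. Thus all but $o(n^2)$ edges of $K_{n,n}$
are typical.

Let $st$ be a typical edge on page $p$, with $s\in S$ and $t\in T$. Name the
sides of its ladder so that $s\in X$ and $t\in Y$. Then
$$
I=\{s+1,\dots,s+\ell\}\subseteq X,\qquad J=\{t-1,\dots,t-\ell\}\subseteq Y
$$
are the $\ell$ vertices following $s$ and $t$ in the orders of the two sides.
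Since the sides on a page are disjoint, every remaining edge of page $p$ that
meets $I\cup J$ belongs to this ladder. Put
$$
\eta(st)=\sum_{v\in I\cup J}|d_p(v)-w| .
$$

Let $P$ be the number of edges from $I$ to $Y\setminus J$, and $Q$ the number
from $J$ to $X\setminus I$. The difference $P-Q$ is the difference between the
degree sums of $I$ and $J$. As $|I|=|J|$, we have $|P-Q|\le\eta(st)$.

Among the edges counted by $P$, at most $w^2$ end before $t$, because they
cross $st$. At most $\ell$ end at $t$. The rest end beyond $J$. The same holds
for $Q$, with $s$ and $I$ in place of $t$ and $J$. Every edge from $I$ that ends
beyond $J$ crosses every edge from $J$ that ends beyond $I$, so one of these
two families has at most $w^2$ members. Hence $\min(P,Q)\le2w^2+\ell$, and
$$
\max(P,Q)\;\le\;\eta(st)+2w^2+\ell .
$$

The degree sums of $S\cap I$ and $T\cap J$ both count the edges between these
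two sets, together with at most $P$ and $Q$ further edges, respectively. They
therefore differ by at most $\max(P,Q)$. The two sets have sizes
$\ell-\alpha(s)$ and $\ell-\beta(t)$, so
\begin{equation}\label{match}
w\,|\alpha(s)-\beta(t)|\;\le\;2\eta(st)+2w^2+\ell .
\end{equation}

On a given page, a vertex lies in $I\cup J$ for at most $4w\ell$ typical edges.
By \eqref{regular}, the sum of $\eta(st)$ over all typical edges is
$o(w\ell n^2)$. We use \eqref{match} for these edges, and
$|\alpha(s)-\beta(t)|\le\ell$ for the $o(n^2)$ others. Every pair in
$S\times T$ is an edge of $K_{n,n}$, so
$$
\frac1{n^2}\sum_{s,t}|\alpha(s)-\beta(t)|\;\le\;o(\ell)+2w+\frac\ell w
\;=\;o(\ell),
$$
by \eqref{large}. This contradicts \eqref{w2}.

\medskip

\emph{Step 4. The case where $\ell/n$ is bounded away from zero.}
Put $\eta_p=\sum_v|d_p(v)-w|$. Let $st$ be a remaining edge on page $p$, and let
$A$ be the arc of vertices strictly between $s$ and $t$, going
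counterclockwise. Then
$$
|S\cap A|-|T\cap A|\;=\;h(t)+1-h(s).
$$
An edge inside $A$ adds equally to the degree sums of $S\cap A$ and $T\cap A$.
An edge with exactly one end in $A$ either crosses $st$ or ends at $s$ or $t$.
So the two degree sums differ by at most $w^2+2n$, and
\begin{equation}\label{height}
|h(s)-h(t)|\;\le\;1+\frac{\eta_p+w^2+2n}{w}\;=\;\frac{\eta_p}w+O(k).
\end{equation}

Page $p$ has at most $nw+\eta_p/2$ remaining edges. By \eqref{regular}, the
pages with $\eta_p>nw$ have $o(n^2)$ edges in total. For these edges, and for
the deleted ones, we use $|h(s)-h(t)|\le n$. Every other page has at most $2nw$
edges, to which we apply \eqref{height}. This gives
$$
\sum_{s,t}|h(s)-h(t)|\;\le\;o(n^3)+2n\sum_p\eta_p+O(kn^2)\;=\;o(n^3),
$$
which contradicts \eqref{w3}. Both cases are impossible, and (b) follows.
\qed

\end{document}
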